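# A short proof of full normalization for $\kappa^+$-supercompactness

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Premice are those of [4]: they are Jensen-indexed and may have long extenders. We give a new proof of the main theorem of [1].

**Theorem.** Let $\Omega>\omega$ be regular, $m\in\omega\cup\{0^-\}$, and $M$ an $m$-standard premouse. Let $\Sigma$ be an $(m,\Omega+1)$-strategy for $M$ with minimal inflation condensation. Then there is an optimal-$(m,\Omega,\Omega+1)^*$-strategy $\Sigma^*\supseteq\Sigma$ with the following property. For every stack via $\Sigma^*$ of length $<\Omega$ with a last model, there is an $m$-maximal tree $\mathcal X$ on $M$ of successor length such that:

1. $\mathcal X\restriction\Omega+1$ is via $\Sigma$, and $\mathrm{lh}(\mathcal X)<\Omega$ if all trees of the stack have length $<\Omega$.
2. The stack and $\mathcal X$ have the same last model and degree.
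3. The main branch of the stack drops in model or degree iff that of $\mathcal X$ does, and likewise for Dodd-degree. If the former drops in model, so does the latter. The converse holds if $m\le 0$.
4. If there is no drop, the iteration maps are equal.

Moreover, $\Sigma^*$ is $\Delta_1(\{\Sigma\})$, and if $|M|<\Omega$ then $\Sigma^*\restriction\mathcal H_\Omega$ is $\Delta_1^{\mathcal H_\Omega}(\Sigma\restriction\mathcal H_\Omega)$, both uniformly in $\Sigma$.

In [1], clause 3 reads "drops in model (degree, Dodd-degree) iff". If this is read as a separate equivalence for drops in model, the one implication omitted above is false. Section 7 gives a counterexample.

**Previous work.** Full normalization is due to Steel [6], including its key idea: copy an extender to an ultrapower of its exit model, and use condensation to find the copy on the sequence. For short extenders the theorem is due to Schlutzenberg and Steel [2], building on Schlutzenberg's theory of inflations [3]. Siskind and Steel [5] treat mouse pairs. The only proof I know at the present level is Schlutzenberg's [1]. It supplies the new fine structural lemmas and then lists the changes to be made in [2] and [3].

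**What is new.** The construction of $\Sigma^*$ follows [2, 3]. Its verification is simpler in four ways.

- By the initial segment condition, an ultrapower map determines the top extender of its target (Lemma 2). This removes the protomouse cases from the commutativity calculations. None of the four Shift Lemmas is needed.
- There are no dropdown sequences, and no systems of lifting maps with agreement conditions (T1–T4 of [1]). Each node carries one ordinal and one sequence of extenders.
- One lemma about sequences of extenders (Lemma 5) identifies the models of the normal tree and also shows that inflations compose.
- The same lemma gives a short minimal-counterexample argument at limit rounds.

Lemma 3 is Steel's condensation argument, with an auxiliary segment taken from [1]. The merges of §4 are a recursive form of the $\circledast$-product of [2]. We assume only the basic fine structure recalled in §2, and no result about normalization.

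## 2. Background

### Levels

Write $N^\circ$ for the passive reduct of $N$. If $N$ is active short, let $\kappa_N$ be the critical point of its top extender and $t_N:N|\kappa_N^+\to N^\circ$ the associated cofinal map. Put $d^N=\max(\kappa_N^{+N},\rho_{\mathrm D}^N)$.

Standardness refers to three condensation properties of a premouse $R$. In each, $P$ is Dodd-absent-sound if active short, and the conclusion is that $P$ is a proper segment of $R$. In (C1) and (C2), $P$ is $(k+1)$-sound and $\rho_{k+1}^P$ is an $R$-cardinal. The map $\sigma:P\to R$ is $k$-lifting, preserves $\vec p_{k+1}$, and is the identity below $\rho_{k+1}^P$. The remaining hypotheses are:

- **(C1)** $\sigma[\rho_k^P]$ is bounded in $\rho_k^R$.
- **(C2)** $\sigma$ is a $k$-embedding and $\rho_{k+1}^P<\rho_{k+1}^R$.
- **(C3)** $P,R$ are active short, $d^P<\rho_1^R$ is an $R$-cardinal, and $\sigma:P\to R$ is the identity below $d^P$ and $\Sigma_0$-elementary in the language without $\dot F_J$.

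An $n$-sound $N$ is *$n$-standard* if it satisfies (C1) for $k<n$ and its proper segments satisfy all three properties. Degree $0^-$ is allowed only for active short $N$, and such $N$ must be Dodd-absent-sound if $n\ge0$.

A *level* is a premouse together with a degree $n$ at which it is standard. Levels are ordered by $\trianglelefteq$, first by initial segment and then by degree, with $0^-<0$. We write $P\in N$ when $P\trianglelefteq N$ and $P$ has smaller height. For $N$ of degree $n$ put
$$\rho(N)=\begin{cases}\mathrm{OR}^N&\text{if }n=0^-,\\ d^N&\text{if }n=0\text{ and }N\text{ is active short},\\ \rho_n^N&\text{otherwise.}\end{cases}$$
Let $N^+$ be $N$ with the next degree, and $\rho^+(N)$ the corresponding quantity at that degree. A level is *soft* if it is active short and has degree $\le0$.

A *base* of $N$ is a segment $N\|\delta$, where $\delta\le\rho(N)$ is an $N$-cardinal or $\mathrm{OR}^N$. It is *proper* if $\delta<\mathrm{OR}^N$.

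### Extenders and words

We identify an extender $E$ with the level of least degree whose top extender it is. Its space $s(E)$ is $\mathrm{cr}(E)$ if $E$ is short and $\mathrm{cr}(E)^+$ if $E$ is long. Its domain is $\operatorname{dom}E=E|s(E)^+$. Its largest cardinal $\iota(E)$ is $\lambda(E)$ or $\lambda(E)^+$, and
$$s(E)<\lambda(E)\le\iota(E)\le j_E(s(E))\le\mathrm{lh}(E).$$

$F$ *applies to* $N$ if $\operatorname{dom}F$ is a proper base of $N$. Then $j_F:N\to N^F$ is the ultrapower at the degree of $N$, and $F^\circ$ is a proper base of $N^F$. The functions used in such ultrapowers are *$N$-functions*. The step is *anomalous* if $N$ is soft, $F$ is long and $\mathrm{cr}(F)=\kappa_N$. In that case [4, Definition 2.19] says exactly that
$$t_{N^F}=j_F\circ t_N.\tag{1}$$

The levels $P\trianglelefteq N$ to which $F$ applies form an interval. If it is nonempty, it has a largest element $P$, and either $P=N$ or $\rho^+(P)\le s(F)$. Put $N\cdot F=P^F$. This step *drops* if $P\ne N$, and *drops in model* if $P\in N$.

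A *word* is a wellordered sequence of extenders, its *letters*. Juxtaposition denotes concatenation, and $y\setminus x$ is the tail of $y$ after its initial segment $x$. Define $N\cdot w$ by iteration, with direct limits. It *exists* if each step is defined, there are finitely many drops, and all the models are wellfounded.

We say $w$ *acts on* $N$ if each step is defined and none drops. We then write $j_w:N\to N^w$, or $j^N_w$. Here illfounded models are allowed, with transitive wellfounded parts. If $(N^w)^\circ$ is wellfounded, only finitely many steps are anomalous, since each puts the top critical point below the image of the previous one. Top extenders of direct limits are computed on a tail.

A word is *normal* if, whenever $E$ precedes $F$, $E^\circ$ equals $\operatorname{dom}F$ or is a cardinal segment of it. Then $s(F)\ge\iota(E)$ and $\mathrm{cr}(F)\ge\lambda(E)$. A normal word acting on a level has at most one anomalous step. If $w$ is normal, $E^\circ$ is a proper base of $N\cdot w$ for each letter $E$.

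### Trees

"Tree" means a length-increasing, degree-maximal iteration tree [4, Definition 2.38]. Suppose $\mathcal T$ is a tree on $N$ with levels $T_\alpha$ and extenders $E_\alpha$. Then $\mathrm{pred}(\alpha+1)$ is the least $\beta$ with $s(E_\alpha)<\iota(E_\beta)$. The word $e^{\mathcal T}_\alpha$ used along $[0,\alpha]_{\mathcal T}$ is normal, and $T_\alpha=N\cdot e^{\mathcal T}_\alpha$. For $\beta<\alpha$, $E_\beta^\circ$ is a proper base of $T_\alpha$ and of $E_\alpha$.

### Basic facts

Let $w$ act on $N$, and let $H$ be a base of $N$. Put $H^w=\bigcup j_w[H]$. Say that $w$ *lives on* $H$ if the domain of its $\nu$th letter is a segment of $H^{w\restriction\nu}$, for all $\nu$. An $N$-function with domain in $H$ and range bounded in $H$ belongs to $H$. This gives the following.

**Locality.** If $w$ lives on $H$, then $j_w\restriction H$ depends only on $H$ and $w$, and $H^w$ is a base of $N^w$. If the height of $H$ is a successor cardinal of $N$, then $H^w=j_w(H)$. Also $j_w$ is *generated over $H$*: every element of its target is $j_w(g)(a)$, where $g$ is an $N$-function, $\operatorname{dom}g\in H$ and $a\in j_w(\operatorname{dom}g)$.

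We use the usual preservation facts [4, Lemmas 2.17, 2.20, 3.8 and §2.4]. In (F1) and (F2), $w$ acts on a level $N$ of degree $n$, and $N^w$ is wellfounded.

- **(F1)** $N^w$ is a level of degree $n$, and $\rho(N^w)=\sup j_w[\rho(N)]$. If no step is anomalous, $j_w$ is a $\max(n,0)$-embedding.
- **(F2)** Suppose $n\ge0$, $N^+$ is a level, $w$ lives on $N\|\rho^+(N)$, and no step is anomalous. Then $N^w$ is $(n+1)$-sound, $j_w$ preserves $\vec p_{n+1}$, and $\rho^+(N^w)=\sup j_w[\rho^+(N)]$.
- **(F3)** If $N$ is active short and Dodd-absent-sound, then $\rho_1^N\le d^N\le\lambda(N)$. If also $\rho_1^N>\kappa_N^{+N}$, then $\rho_1^N=d^N$.

Two points in (F1) need a comment. First, standardness is preserved because it is first order, as in [2, Remark 2.2]. In (C1)–(C3), $P$ is recovered from $R$ and finitely many ordinals: its projectum, the image of its parameter, and in (C1) the supremum of $\sigma[\rho^P_k]$. So the clauses on proper segments are $\Pi_1$ over $N^\circ$, and (C1) for $N$ is $\mathrm r\Pi_{k+1}(\vec p_{k+1})$.

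Second, the usual proof that Dodd-absent soundness is preserved covers an anomalous step $j=j_F$. The new top extender is generated by $\sup j[\rho_{\mathrm D}]\cup j(p_{\mathrm D})$. If the fragment of the old one with support $x$ is in $N$, then its $j$-image and the short part of $F$ compute the new fragment with support $j(x)$.

## 3. Ultrapowers by words

Let a normal word $w$ act on an extender $E$. Its $\nu$th letter $F$ is *low* if $s(F)\le s(E^{w\restriction\nu})$, and *high* otherwise. A low step is not anomalous. A high step is either anomalous or has critical point above the domain of the current extender, and in both cases it leaves that domain unchanged. Since spaces increase along $w$, the low letters form an initial segment, the *low part* of $w$ for $E$.

**Lemma 1.** Let $w$ be normal and act on $E$, with low part $u$ and with $E^w$ wellfounded.

(a) $\operatorname{dom}(E^w)=(\operatorname{dom}E)^u$, and for $A\subseteq s(E)$ in $E$,
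$$j_{E^w}(j_u(A))=\bigcup_{\gamma<\mathrm{lh}(E)}j_w(j_E(A)\cap\gamma).$$
If $E$ applies to $N$, then $u$ acts on $N$ and $E^w$ applies to $N^u$.

(b) If $E^\circ$ is a proper base of $N$, then $w$ acts on $N$ and lives on $E^\circ$. Every element of $N^w$ is $j_w(g)(a)$ with $\operatorname{dom}g=\lambda(E)$ and $a<\lambda(E^w)$.

*Proof.* (a) An ordinary step is a $0$-embedding, so it satisfies the formula with $A$ moved by the step. If the step is high, it fixes $A$. For an anomalous step the formula is (1). The formula passes to compositions and direct limits. The rest is locality.

(b) Use locality. Each letter has space below the current image of $\iota(E)$, hence at most the current image of $\lambda(E)$. So its generators end up below $j_w(\lambda(E))=\lambda(E^w)$. ∎

An *embedding* of a non-soft level of degree $n$ is an $n$-embedding. For soft levels, an *embedding* $j:N\to N'$ is a cofinal $\Sigma_0$-elementary map of passive reducts with $j[\operatorname{rg}t_N]\subseteq\operatorname{rg}t_{N'}$. Embeddings are closed under composition and direct limits. By (1), every $j_w$ is an embedding.

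**Lemma 2 (rigidity).** Let $j_0,j_1$ be embeddings of $N$ into iterated ultrapowers of levels, at least one of them wellfounded. Suppose both are generated over a base $H$ and they agree on $H$. Then their targets are equal and $j_0=j_1$.

*Proof.* By Łoś's theorem, $j_0(g)(a)\mapsto j_1(g)(a)$ is an isomorphism, because the relevant truth sets belong to $H$. So it is the identity. This finishes the proof unless $N$ is soft. In that case we have one map $j$ into one passive structure $K$, and must compare two top extenders $t_0,t_1$ on $K$.

Let their critical points be $\kappa_0\le\kappa_1$, and let $\lambda$ be the largest cardinal of $K$. The set $j[\operatorname{rg}t_N]$ is cofinal in $K$ and contained in both ranges. Given $y\in\operatorname{rg}t_0$, choose in this set a function $g$ on $\lambda$ with $y\in\operatorname{rg}g$. The least $a$ with $g(a)=y$ lies in $\operatorname{rg}t_0\cap\lambda=\kappa_0$, so $y\in\operatorname{rg}t_1$. Thus $\operatorname{rg}t_0\subseteq\operatorname{rg}t_1$. If $\kappa_0=\kappa_1$, symmetry gives $t_0=t_1$.

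Suppose $\kappa_0<\kappa_1$. Then $t_1^{-1}t_0$ maps $K|\kappa_0^+$ cofinally into $K|\kappa_1^+$, and sends each $A\subseteq\kappa_0$ to $t_0(A)\cap\kappa_1$. So it is the map of a whole proper fragment of $t_0$. By the Jensen initial segment condition it belongs to $K$. This contradicts the regularity of $\kappa_1^+$ in $K$. ∎

**Lemma 3 (monotonicity).** Let $P\trianglelefteq N$. Suppose $w$ is normal and acts on $P$, and $N\cdot w$ exists. Then $P^w\trianglelefteq N\cdot w$. Moreover:

(a) If $P\ne N$ and $w$ does not drop on $N$, then $P^w\ne N\cdot w$. If $P\in N$ and $w$ does not drop in model on $N$, then $P^w\in N\cdot w$.

(b) If $P^w\ne N\cdot w$, then $\rho^+(P^w)\le\sup j_w[\rho^+(P)]$.

*Proof.* A drop on the $N$ side never goes below the current image of $P$, since the letter applies to that image. So, cutting $w$ at its drops, we may assume that $w$ acts on $N$ and $P\ne N$. We induct on the length of $w$.

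There is a finite chain from $P$ to $N$ in which each link $(P',N')$ has one of two forms:

- (i) $N'=(P')^+$.
- (ii) $P'\in N'$, $\deg P'\ge1$, $N'$ has least degree, and $\rho^+(P')=\rho_\omega^{P'}$ is an $N'$-cardinal.

To find it when $P\in N$, take a proper segment of $N$ extending $P$ with least $\rho_\omega$, give it a large degree, and recurse below it.

By induction, each letter applies to the current image of each member of the chain, since that image lies between those of $P$ and $N$. Working down the chain, we may therefore assume that $(P,N)$ is a link.

Put $k=\deg P$ and $\rho=\rho^+(P)$. By induction, the $\nu$th letter applies to $(P^{w\restriction\nu})^+$. So by (b) for shorter words, $w$ lives on $P\|\rho$, which is a base of both $P$ and $N$. Put $\rho'=\sup j_w[\rho]$. Let $R=N^w$ in case (i) and $R=j_w^N(P)$ in case (ii). Locality gives the factor map
$$\sigma:P^w\to R,\qquad j^P_w(g)(a)\mapsto j^N_w(g)(a),$$
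which is the identity below $\rho'$. In particular $P^w$ is wellfounded. It remains to prove (b) and to show that the premouse $P^w$ is a segment of $R$.

If $k=0^-$, the two ultrapowers are the same premouse, and (b) is (F1) for $N$.

Suppose $k\ge0$ and no step on $P$ is anomalous. By (F2), (b) holds, $P^w$ is $(k+1)$-sound with projectum $\rho'$, and $\sigma$ is $k$-lifting and preserves $\vec p_{k+1}$. Also $\rho'\le\rho_{k+1}^R$, with equality in case (i). If $\rho'=\mathrm{OR}^R$, then $\sigma$ is onto. Otherwise $\rho'$ is an $R$-cardinal. If $\sigma[\rho_k^{P^w}]$ is bounded in $\rho_k^R$, apply (C1). If not, $\sigma$ is a $k$-embedding. Then either $\rho'<\rho^R_{k+1}$ and (C2) applies, or $\sigma$ is onto by soundness.

Finally, suppose $k=0$ and $w=uFv$ with $F$ anomalous. We are in case (i), and $\sigma$ is a map of passive reducts. Put $\kappa=\kappa_P$. Since $w$ lives on $P\|\rho$, we have $\rho>\kappa^{+P}$. So $d^{P^w}=\rho'$ by (F3) and (F1), which gives (b).

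By the long initial segment condition, the short part $\bar F$ of $F$ is a segment of $N^{uF}$ below $j_{uF}(\kappa^+)$. Put
$$S=t_R(j_v(\bar F))\in R.$$
Both $t_R$ and $j_v$ fix $\operatorname{dom}\bar F$. Hence, on $P|\kappa^+$,
$$t_S\circ j_u=t_R\circ j_w=j_w^N\circ t_P=\sigma\circ j_w^P\circ t_P=\sigma\circ t_{P^w}\circ j_u.$$
Since $\operatorname{dom}\bar F$ is generated by $\operatorname{rg}j_u$ and ordinals below its critical point, $t_S=\sigma\circ t_{P^w}$. So $\sigma:P^w\to S$ is elementary in the sense of (C3). As $\lambda(S)=\lambda(R)$ is an $R$-cardinal, $\rho'\le\lambda(S)=\rho_1^S$. If $\rho'<\lambda(S)$, then (C3) gives $P^w\in S$. Otherwise $\sigma$ is onto $S$, which is generated by $\operatorname{rg}t_S\cup\lambda(S)$. ∎

For words $x,y$, write **$x\Rightarrow y$ over $N$** if:

- $N\cdot x$ and $N\cdot y$ exist and are equal;
- $x$ drops iff $y$ does, and if neither drops then $j_x=j_y$;
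- if $x$ drops in model then so does $y$, and conversely if $\deg N\le0$.

This relation is transitive. If $x\Rightarrow y$ over $N\cdot a$, then $axb\Rightarrow ayb$ over $N$, provided either side exists.

**Lemma 4 (exchange).** Let $E,w,u$ be as in Lemma 1. Suppose $N\cdot E$ and $N\cdot u$ exist, as does one of $N\cdot Ew$ and $N\cdot uE^w$. Then $Ew\Rightarrow uE^w$ over $N$.

*Proof.* Let $P\trianglelefteq N$ be largest such that $E$ applies to $P$. By Lemma 1, both words act on $P$ and live on $\operatorname{dom}E$. Their maps agree on subsets of $s(E)$, and hence on $\operatorname{dom}E$, whose elements these subsets code. By Lemma 2 the two ultrapowers of $P$ and their maps coincide, provided one is wellfounded.

Clearly $N\cdot Ew=P^{Ew}$. By Lemma 3, $P^u\trianglelefteq N\cdot u$. If this is strict, then $P\ne N$, so $\rho^+(P)\le s(E)$, and 3(b) gives $\rho^+(P^u)\le s(E^w)$. In either case $P^u$ is the largest level of $N\cdot u$ to which $E^w$ applies. So $N\cdot uE^w=P^{uE^w}$.

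If $P=N$, neither word drops. Otherwise both drop, by 3(a), and both drop in model if $P\in N$. If $\deg N\le0$ and $P\notin N$, neither drops in model, since ultrapowers at degrees $0$ and $0^-$ coincide. ∎

## 4. Merges

A *merge* is a sequence $(v_\tau,w_\tau,z_\tau)_{\tau\le\vartheta}$ of triples of normal words. It starts with empty words and takes unions at limits. Each successor step has one of two forms:

- **(I)** $(v,w,z)\to(v,\ wF,\ zF)$.
- **(II)** $(v,u,z)\to(vE,\ w,\ zE^w)$, where $E,w,u$ are as in Lemma 1.

Let $(v,w,z)$ be the last triple. Call $\tau$ *special* if it is reached by a step (II). In that case let $D_\tau$ be the last letter of $v_\tau$, and put $\lambda_\tau=\lambda(D_\tau^{w_\tau})$. Then
$$\text{all letters of }z\setminus z_\tau\text{ and }w\setminus w_\tau\text{ have critical point}\ge\lambda_\tau.\tag{2}$$
For $z$ this is normality. A letter of $w\setminus w_\tau$ either occurs in $z\setminus z_\tau$ or is high in a later step (II). In the second case its critical point is at least that of the letter which that step adds to $z$.

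**Lemma 5.** Suppose $N\cdot v$ and all $N\cdot z_\tau$ with $\tau<\vartheta$ exist, as does one of $N\cdot z$ and $N\cdot vw$. Then for all $\tau$,
$$(v\setminus v_\tau)\,w\ \Rightarrow\ w_\tau\,(z\setminus z_\tau)\quad\text{over }N\cdot v_\tau.\tag{3}$$
In particular, $vw\Rightarrow z$ over $N$.

*Proof.* Induct on $\vartheta$. A final run of steps (I) appends the same word to both sides. For a final step (II), from $(v',u,z')$, Lemma 4 and induction give
$$(v'\setminus v_\tau)Ew\Rightarrow(v'\setminus v_\tau)uE^w\Rightarrow w_\tau(z'\setminus z_\tau)E^w.$$

So suppose $\vartheta$ is a limit of special stages. It suffices to prove (3) for special $\tau$ beyond the last drop of $v$, since the other instances follow by composition. Let $\tau$ range over these stages, and put $K_\tau=N\cdot v_\tau$ and $K=N\cdot v$.

By Lemma 1(b), $w_\tau$ acts on $K_\tau$. By induction, $z$ has no drops between these stages, and the maps $j_{w_\tau}:K_\tau\to N\cdot z_\tau$ commute with the maps along $v$ and $z$. Let $\pi:K\to Z$ be their direct limit.

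The union $H$ of the $D_\tau^\circ$ is a base of $K$. By Lemma 1(b), $w$ acts on $K$ and lives on $H$. If $x\in D_\tau|\lambda(D_\tau)$, then $v\setminus v_\tau$ fixes $x$, and (2) gives $\pi(x)=j_{w_\tau}(x)=j_w(x)$. So $\pi$ and $j_w$ agree on $H$.

By Lemma 1(b) and (2), each element of $Z$ has the form
$$j_{z\setminus z_\tau}\big(j_{w_\tau}(g)(a)\big)=\pi\big(j_{v\setminus v_\tau}(g)\big)(a),\qquad a<\lambda_\tau\le\pi(\lambda(D_\tau)).$$
So $\pi$ is generated over $H$. Lemma 2 gives $Z=K^w$ and $\pi=j_w$, which is (3). ∎

## 5. Inflations

Fix a tree $\mathcal T$ on $M$ via $\Sigma$, of length $\theta+1<\Omega$, with levels $T_\alpha$ and extenders $E_\alpha$. Put $E_\theta=T_\theta$.

Let $\mathcal X$ be a tree on $M$ with levels $X_\xi$ and extenders $G_\xi$. We try to label each node $\xi$ with an ordinal $f(\xi)\le\theta$ and a word $w_\xi$. The node is *live* if $w_\xi$ acts on $E_{f(\xi)}$, and *dead* otherwise. If it is live, put $Q_\xi=E_{f(\xi)}^{w_\xi}$. It is *pending* if it is live and $f(\xi)<\theta$. The root has label $(0,\emptyset)$, and the rules are:

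- **(R1)** If $\xi$ is pending and not last, we require $G_\xi\trianglelefteq Q_\xi$. If equality holds, $G_\xi$ is a *copy*. Then $\xi+1$ has *parent* $\xi$ and label $(f(\xi)+1,w_\xi)$.
- **(R2)** Any other $G_\xi$ is an *insertion*. Then $\xi+1$ has parent $\eta=\mathrm{pred}^{\mathcal X}(\xi+1)$ and label $(f(\eta),w_\eta G_\xi)$.
- **(R3)** At a limit $\xi$, take the supremum and union of the labels along $[0,\xi)_{\mathcal X}$. We require $f(\eta)\le_{\mathcal T}f(\xi)$ for $\eta<_{\mathcal X}\xi$.

If the requirements hold, $\mathcal X$ is an *inflation* of $\mathcal T$. It is *complete* if it has a last node and that node is not pending. We then write $w(\mathcal T,\mathcal X)$ for the last word.

The *history* $h(\xi)$ consists of $\xi$ together with the history of its parent. At a limit it consists of $\xi$ and the histories of all $\eta<_{\mathcal X}\xi$. Part (a) below shows that the unions in (R3) are increasing.

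**Lemma 6.** For each node $\xi$ of an inflation:

(a) $[0,\xi]_{\mathcal X}\subseteq h(\xi)$.

(b) The triples $(e^{\mathcal T}_{f(\eta)},w_\eta,e^{\mathcal X}_\eta)$ for $\eta\le_{\mathcal X}\xi$ form a merge. Insertions give steps (I) and copies give steps (II).

(c) $X_\xi=T_{f(\xi)}\cdot w_\xi$. If $\xi$ is live, then $Q_\xi\trianglelefteq X_\xi$, and $Q_\xi$ is longer than every $G_\zeta$ with $\zeta<\xi$.

*Proof.* Induct on $\xi$. By (a) at earlier nodes, $h(\xi)$ is a closed set, its consecutive elements are parent and child, and $w_\xi$ lists the insertions along it. Each insertion is applied at a node after the one where the previous insertion was taken, so $w_\xi$ is normal. The history of a live node consists of live nodes. By Lemma 1(b), a copy leads to a live node, and a branch of live nodes has a live limit.

For (a) and (b), only a copy step needs proof. Suppose $G_\xi=E^w$, where $E=E_\alpha$, $\alpha=f(\xi)$ and $w=w_\xi$. Let $u$ be the low part of $w$ and $\beta=\mathrm{pred}^{\mathcal T}(\alpha+1)$. We must show that
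$$\mathrm{pred}^{\mathcal X}(\xi+1)\text{ lies in }h(\xi)\text{ and has label }(\beta,u).$$

Call a step of $h(\xi+1)$ *early* if it copies some $E_\gamma$ with $\gamma<\beta$ or inserts a letter of $u$. The last step is not early. Let $\eta$ be the first node whose outgoing step is not early. Then $f(\eta)\le\beta$ and $w_\eta\subseteq u$. For $\zeta\in h(\eta)$ put $s_\zeta=j^E_{w_\zeta}(s(E))$. By locality and the definition of $\beta$,
$$f(\zeta)\ge\beta\iff s_\zeta<\iota(Q_\zeta).\tag{4}$$

An early step into $\zeta+1\le\eta$ satisfies $\iota(G_\zeta)\le s_{\zeta+1}$. For a copy this is (4). For a low letter $F$ it follows from $\iota(F)\le j_F(s(F))$. Hence $\iota(G_\zeta)\le s_\eta$ for every $\zeta<\eta$.

There are two possibilities for the step leaving $\eta$.

- It is a copy. Then $f(\eta)=\beta$, and $s_\eta<\iota(G_\eta)$ by (4). Any next letter of $w$ has space at least $\iota(G_\eta)$, so it is high. Thus $w_\eta=u$.
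- It inserts the first high letter $F$. Then $w_\eta=u$ and $s_\eta<s(F)<\iota(G_\eta)$. Since $F$ applies to $Q_\eta$, also $s_\eta<\iota(Q_\eta)$. Thus $f(\eta)=\beta$ by (4).

In both cases $s(G_\xi)=s_\eta<\iota(G_\eta)$, so $\eta=\mathrm{pred}^{\mathcal X}(\xi+1)$, as required.

For (c), Lemma 5 gives the equation and Lemma 3 gives $Q_\xi\trianglelefteq X_\xi$. Finally, $G_\zeta^\circ$ is a proper base of $Q_{\zeta+1}$ when $\zeta+1$ is live, and the heights of the $Q$'s do not decrease along a history. ∎

### The condensation hypothesis

We check that our inflations are *minimal inflations* in the sense of [1] and [2, Definition 3.23]. That definition asks for a set $C$ of nodes and a function $f$ on $C$, evolving as above. For each $\xi\in C$ it also asks for intervals $I_\alpha=[\gamma_\alpha,\delta_\alpha]_{\mathcal X}$, for $\alpha\le f(\xi)$, ending at $\xi$. A copy starts a new interval. An insertion at $\eta\in C$ extends the last interval of $\eta$, unless it drops below $Q_\eta$, in which case it leaves $C$. Limits are taken along branches. The intervals must form a *minimal tree embedding*:

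- $\gamma_0=0$ and $\gamma_{\alpha+1}=\delta_\alpha+1$. The map $\alpha\mapsto\gamma_\alpha$ is continuous, preserves degrees, and preserves tree order in both directions.
- If $\beta=\mathrm{pred}^{\mathcal T}(\alpha+1)$, then $\mathrm{pred}^{\mathcal X}(\gamma_{\alpha+1})\in I_\beta$. Also $(\gamma_\beta,\gamma_{\alpha+1}]_{\mathcal X}$ drops iff $\mathcal T$ drops at $\alpha+1$.
- For $\eta\in I_\alpha$ with $\alpha<\theta$, the ultrapower of $E_\alpha$ by the extenders used inside the intervals up to $\eta$ is a segment of $X_\eta$. It is used at $\eta=\delta_\alpha$ if $\alpha<f(\xi)$. There is no drop inside $I_\theta$.

Take $C$ to be the live nodes and $I_\alpha=h(\xi)\cap f^{-1}\{\alpha\}$. Tree order is preserved by 6(a), since by 6(b) $f$ maps $[0,\gamma_\alpha]_{\mathcal X}$ onto $[0,\alpha]_{\mathcal T}$. By Lemma 1(b), $w_{\gamma_\alpha}$ acts on $T_\alpha$, so degrees are preserved. The second item follows from 6(a,b) and (3), and the third from 6(c). The remaining conditions hold by construction.

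Minimal inflation condensation [2, Definition 3.28] therefore gives the following.

**(MIC)** Let $\mathcal X$ be an inflation of $\mathcal T$ via $\Sigma$, of limit length $\le\Omega$. If $b=\Sigma(\mathcal X)$ consists of live nodes and $f[b]$ has no maximum, then $f[b]=[0,\sup f[b])_{\mathcal T}$.

In every other case $f$ is eventually constant on $b$. So (R3) always holds when we follow $\Sigma$.

**Lemma 7.** An inflation $\mathcal X$ via $\Sigma$ of successor length $\le\Omega+1$ extends, by copies alone, to a complete inflation, its *completion*. If $\mathrm{lh}(\mathcal X)<\Omega$, the completion is via $\Sigma$ and has length $<\Omega$.

*Proof.* While the last node $\xi$ is pending, use $Q_\xi$. This is legal by 6(c). If $\mathrm{lh}(\mathcal X)<\Omega$, follow $\Sigma$ at limits. The process takes at most $\theta$ steps.

Suppose instead that the last node is $\Omega$ and is pending. Let $f(\Omega)<\alpha\le\theta$. For $\eta<_{\mathcal X}\Omega$, the model $T_\alpha^{w_\eta}$ occurs in the completion of $\mathcal X\restriction\eta+1$. Since $\Omega$ has uncountable cofinality, their direct limit $T_\alpha^{w_\Omega}$ is wellfounded.

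Now copy as before. At a limit $\alpha$, take the branch through the new nodes $\xi$ with $f(\xi)<_{\mathcal T}\alpha$, which form a chain by 6(a,b). The proof of 6(a,b) does not use wellfoundedness of the newest model. So Lemma 5 shows that each new model exists and equals $T_\alpha^{w_\Omega}$. ∎

**Lemma 8.** Let $\xi$ be a non-pending node of an inflation via $\Sigma$, or of its completion. Then
$$X_\xi=E_{f(\xi)}\cdot w_\xi=T_\theta\cdot w_\xi,\qquad e^{\mathcal T}_\theta w_\xi\Rightarrow e^{\mathcal X}_\xi\text{ over }M.$$
If $\xi$ is dead, then $w_\xi$ drops on $T_\theta$, and $\mathcal X$ drops at the first dead node of $[0,\xi]_{\mathcal X}$.

*Proof.* If $f(\xi)=\theta$, use Lemmas 5 and 6. Otherwise $\xi$ is dead. The first dead node on its branch is reached by inserting some $F$ at a pending predecessor $\eta$, and all later steps are insertions.

Now $F$ applies to $G_\eta\trianglelefteq Q_\eta$ but not to $Q_\eta$. So the largest level of $X_\eta$ to which it applies is some $P\in Q_\eta$. The model $T_\theta^{w_\eta}$ is wellfounded by Lemma 7 and has $Q_\eta^\circ$ as a base. Hence $X_\eta$, $Q_\eta$ and $T_\theta^{w_\eta}$ all drop in model to $P$, and the three iterations coincide from there on. ∎

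**Lemma 9 (composition).** Let $\mathcal Y$ be a complete inflation of $\mathcal T$, and $\mathcal X$ a complete inflation of $\mathcal Y$, all via $\Sigma$ and of length $<\Omega$. Then $\mathcal X$ is a complete inflation of $\mathcal T$, and each $\mathcal T$-copy in $\mathcal X$ is a $\mathcal Y$-copy. If $w(\mathcal T,\mathcal X)$ does not drop on $T_\theta$, then
$$\big(w(\mathcal T,\mathcal Y),\ w(\mathcal Y,\mathcal X),\ w(\mathcal T,\mathcal X)\big)$$
is the last triple of a merge.

*Proof.* Let $(f,v)$ label $\mathcal Y$ over $\mathcal T$, and let $(g,w)$ label $\mathcal X$ over $\mathcal Y$. We show by induction that $\mathcal X\restriction\xi+1$ is an inflation of $\mathcal T$, with labels of the form $(f(g(\eta)),z_\eta)$. We also show that the triples $(v_{g(\eta)},w_\eta,z_\eta)$ along each $\mathcal T$-history form a merge, once repetitions are deleted. Limits are immediate by continuity.

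Assume this at $\xi$. Put $\bar\xi=g(\xi)$ and $\alpha=f(\bar\xi)$. By Lemmas 6 and 8, $E_\alpha\cdot v_{\bar\xi}$ and $E_\alpha\cdot z_\xi$ exist. So Lemma 5 gives $v_{\bar\xi}w_\xi\Rightarrow z_\xi$ over $E_\alpha$. Hence:

$(*)$ $\xi$ is $\mathcal T$-live iff $\bar\xi$ is live and $w_\xi$ acts on $\bar Q=E_\alpha^{v_{\bar\xi}}$. In that case $E_\alpha^{z_\xi}=\bar Q^{w_\xi}$.

Let $D$ be the extender of $\mathcal Y$ at $\bar\xi$, or its last level if $\bar\xi$ is last. Suppose $\xi$ is $\mathcal T$-live. Then $D\trianglelefteq\bar Q$, since $\mathcal Y$ is a complete inflation.

We claim that $\xi$ is $\mathcal Y$-live. If not, consider the insertion leading to the first $\mathcal Y$-dead node of its branch. Its predecessor $\eta$ has $g(\eta)=\bar\xi$. The insertion applies to $G_\eta$ and to $\bar Q^{w_\eta}$. By Lemma 3, $D^{w_\eta}$ lies between these two, so the insertion applies to it as well. This is a contradiction.

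By Lemma 3 again, $D^{w_\xi}\trianglelefteq\bar Q^{w_\xi}$, with equality iff $D=\bar Q$. If $\xi$ is $\mathcal T$-pending, then $\bar\xi$ is pending and hence not last. So $\xi$ is $\mathcal Y$-pending, hence not last, and
$$G_\xi\trianglelefteq D^{w_\xi}\trianglelefteq\bar Q^{w_\xi}.$$
This gives (R1) and completeness. Together with $(*)$, it shows that $G_\xi$ is a $\mathcal T$-copy iff it is a $\mathcal Y$-copy of a copy. So there are three cases.

- A $\mathcal Y$-copy of a copy leaves the triple unchanged.
- A $\mathcal Y$-insertion is a step (I).
- A $\mathcal Y$-copy of an insertion is a step (II), by 6(b) for $\mathcal X$ over $\mathcal Y$.

In each case the new ordinal label is $f(g(\xi+1))$. This completes the induction.

If $w(\mathcal T,\mathcal X)$ does not drop, the last node of $\mathcal X$ is $\mathcal T$-live by Lemma 8, and hence $\mathcal Y$-live. So $g$ sends it to the last node of $\mathcal Y$, and its triple is the one displayed. ∎

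## 6. Proof of the theorem

### One round

Let $N=T_\theta$. As a tree $\mathcal U$ on $N$ is played, we build complete inflations $\mathcal X_\beta$ of $\mathcal T$ with two properties:

- The insertions of $\mathcal X_\beta$ are, in order, the $E^{\mathcal U}_\gamma$ for $\gamma<\beta$.
- $w_\xi=e^{\mathcal U}_{c(\xi)}$, where $c(\xi)$ is the order type of the insertions $G_\zeta$ with $\zeta<\xi$.

By Lemma 8, the $\beta$th level $N\cdot e^{\mathcal U}_\beta$ of $\mathcal U$ then exists and is the last level of $\mathcal X_\beta$. Start with $\mathcal X_0=\mathcal T$.

Suppose player I plays $F=E^{\mathcal U}_\beta$. Let $\xi$ be the first node of $\mathcal X_\beta$ that is last or has $\mathrm{lh}(F)<\mathrm{lh}(G_\xi)$. The lengths of used extenders are cardinals of the last model, so they differ from $\mathrm{lh}(F)$. Thus $F\trianglelefteq X_\xi$ is a legal next extender for $\mathcal X_\beta\restriction\xi+1$. All previous insertions lie before $\xi$, and $F$ is shorter than $Q_\xi$ if $\xi$ is pending.

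Insert $F$ at $\xi$, and let $\eta$ be the predecessor of $\xi+1$. Then $c(\eta)=\mathrm{pred}^{\mathcal U}(\beta+1)$, since both count the insertions $G$ with $\iota(G)\le s(F)$. Let $\mathcal X_{\beta+1}$ be the completion.

At a limit $\beta\le\Omega$, cut each $\mathcal X_{\gamma+1}$ just after its last insertion. These trees cohere. Extend their union by the branch of $\Sigma$, reaching a node $\xi$. Then $w_\xi$ is an increasing union of words $e^{\mathcal U}_{c(\eta)}$, with the $c(\eta)$ cofinal in $\beta$. So it is the word of a cofinal branch of $\mathcal U$, and player II plays that branch. Let $\mathcal X_\beta$ be the completion.

By regularity, $\mathrm{lh}(\mathcal X_\beta)<\Omega$ for $\beta<\Omega$. Also $\mathcal X_\Omega\restriction\Omega+1$ is via $\Sigma$. If $\mathcal T$ is trivial, this strategy is $\Sigma$ itself.

### All rounds

Let $N_j$ be the level at the start of round $j$. Let $b_{ij}$ be the word along the main branch of the stack from $N_i$ to $N_j$. We construct trees $\mathcal Y_j$ via $\Sigma$, of successor length $<\Omega$, such that:

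- **(A)** $b_{0j}\Rightarrow e_\infty^{\mathcal Y_j}$ over $M$. In particular, $\mathcal Y_j$ has last level $N_j$.
- **(B)** For $i<j$, $\mathcal Y_j$ is a complete inflation of $\mathcal Y_i$. If $w_{ij}=w(\mathcal Y_i,\mathcal Y_j)$ does not drop on $N_i$, then $b_{ij}\Rightarrow w_{ij}$ over $N_i$.

Let $\mathcal Y_0$ be trivial. In round $j$, $\Sigma^*$ plays as above with $\mathcal T=\mathcal Y_j$, and $\mathcal Y_{j+1}$ is the final $\mathcal X_\beta$. Thus $w_{j,j+1}=b_{j,j+1}$. Lemma 8 gives (A), and Lemmas 9 and 5 give (B). If the round has length $\Omega+1$, the game ends, and Lemma 8 still gives (A) for $\mathcal X_\Omega$.

Now let $\lambda<\Omega$ be a limit. As in [2, 3], build a tree $\mathcal X$ via $\Sigma$ that is an inflation of every $\mathcal Y_i$, $i<\lambda$. At each node use the shortest of the pending $Q_\xi$'s, and stop if there is none. Every extender used is then a $\mathcal Y_i$-copy for some $i$.

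*The construction stops before $\Omega$.* Suppose not. To each $\xi+1<_{\mathcal X}\Omega$ assign the pair $(i,f_i(\xi+1))$, where $i$ is least such that $G_\xi$ is a $\mathcal Y_i$-copy and $f_i$ is the label over $\mathcal Y_i$. Along the branch, $f_i$ is nondecreasing and increases at copies. So this injects $\Omega$ into $\lambda\times\sup_i\mathrm{lh}(\mathcal Y_i)$, contradicting regularity. Put $\mathcal Y_\lambda=\mathcal X$.

*Every node is live over some $\mathcal Y_i$.* This is clear for the root, and each successor node is reached by a copy. For a limit node, take a successor node on its branch beyond the last drop. That node is live over some $\mathcal Y_i$, and by Lemma 8 the branch stays live from there on.

Applying this to the last node, some $w_{i\lambda}$ does not drop. Fix any such $i$. By Lemmas 9 and 5, for $i\le j<k<\lambda$ we have $w_{jk}w_{k\lambda}\Rightarrow w_{j\lambda}$, with no drops. By (B), the stack does not drop after $N_i$, and the maps
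$$\pi_j=j_{w_{j\lambda}}:N_j\to X_\infty$$
commute with its iteration maps. So its direct limit embeds into $X_\infty$, with range $W=\bigcup_j\operatorname{rg}\pi_j$.

*We claim that $W=X_\infty$.* Call $(j,y)$ *bad* if $j\ge i$, $y$ is an initial segment of $w_{j\lambda}$, and the range of the tail map
$$j_{w_{j\lambda}\setminus y}:N_j^y\to X_\infty$$
is not contained in $W$. If $W\ne X_\infty$, then $(i,w_{i\lambda})$ is bad. A bad $y$ is nonempty, and a bad $y$ of limit length has a bad proper initial segment. So choose a bad $(j,y)$ such that $y$ has a last letter $G$, with $\mathrm{lh}(G)$ least possible.

By Lemma 9, $G$ is a $\mathcal Y_k$-copy for all large $k$. Fix such a $k>j$. Then $G$ is not a letter of $w_{k\lambda}$. So in the merge ending with $(w_{jk},w_{k\lambda},w_{j\lambda})$, it is added by a step (II), which reaches some triple $(v',w',y)$. By Lemma 1(b), (2) and (3), every element in the range of the tail map has the form
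$$j_{w_{j\lambda}\setminus y}\big(j_{w'}(g)(a)\big)=\pi_k\big(j_{w_{jk}\setminus v'}(g)\big)(a),\qquad a<\lambda(G).$$
The letters of $w'$ are shorter than $G$, so $(k,w')$ is not bad. By (2), its tail map fixes $a$, so $a\in W$. The ranges of the $\pi$'s increase, so the displayed element is in $W$ too. This contradicts the badness of $(j,y)$ and proves the claim.

Thus $N_\lambda=X_\infty$ and $j_{b_{i\lambda}}=\pi_i$. For soft levels, the top extenders agree by Lemma 2. This is (B) at $\lambda$. Lemma 8 now gives (A):
$$b_{0\lambda}=b_{0i}b_{i\lambda}\Rightarrow e^{\mathcal Y_i}_\infty w_{i\lambda}\Rightarrow e_\infty^{\mathcal Y_\lambda}.$$

### Conclusion

So $\Sigma^*$ is a winning strategy extending $\Sigma$, and clause 1 holds by construction. Clauses 2–4 follow from (A). For clause 3, note that if $m\ge1$, every dropping branch drops in model or degree. If $m\le0$, a branch drops in model or degree iff it drops in model, and any other dropping branch drops in Dodd-degree.

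The auxiliary trees come from a deterministic recursion whose steps are forming ultrapowers and direct limits, comparing ordinals, and consulting $\Sigma$. Both membership and non-membership in $\Sigma^*$ are witnessed by a run of this recursion, stopped at the first deviation if there is one. So $\Sigma^*$ is uniformly $\Delta_1(\{\Sigma\})$. If $|M|<\Omega$ and the position is in $\mathcal H_\Omega$, then the run is in $\mathcal H_\Omega$ and consults only $\Sigma\restriction\mathcal H_\Omega$. This proves the theorem. ∎

## 7. A drop in degree can become a drop in model

Suppose the minimal iterable proper class mouse with two measurable cardinals $\mu<\mu'$ exists. Let $F$ be its measure on $\mu$, and let $\rho$ be one of its successor cardinals, with $\mathrm{lh}(F)<\rho<\mu'$. Let $M$ be its least segment such that:

- $M$ has height $\gamma+\mu$, where $\gamma$ is its largest cardinal;
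- $M|\gamma$ has a total measure $E$ with $\mathrm{cr}(E)>\rho$.

Then $\rho_1^M=\rho$. Otherwise condensation would make the core of the $\Sigma_1$ hull of $\rho\cup\{\rho,E,\gamma\}$ a smaller such segment. Take $m=1$. The premouse $M$ is $1$-standard. Its strategy is unique, and so has minimal inflation condensation [2, §3.3].

Consider the stack that uses $E$ and then $F$. It drops in degree but not in model. Both ultrapowers have degree $0$, so the height of its last model is the largest cardinal plus $\mu$.

A tree via $\Sigma$ is determined by its last model, so the only candidate for $\mathcal X$ is the one constructed above, which uses $F$ and then $E^F$. The height of $\mathrm{Ult}_1(M,F)$ is its largest cardinal plus $j_F(\mu)$. If $E^F$ did not drop in model, the same would be true of the last model. So $\mathcal X$ drops in model, although the stack does not.
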